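\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\zz}{\mathbb Z}
\newcommand{\ff}{\mathbb F}
\newcommand{\pp}{\mathbb P}
\newcommand{\laz}{\mathbb L}
\newcommand{\cp}{\mathcal P}
\newcommand{\co}{\mathcal O}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\fp}{\langle p\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{Symmetric and Landweber-Novikov operations generate all operations in Algebraic Cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}
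\maketitle

\begin{abstract}
In this article we define the Total Symmetric operation with integral coefficients for every prime $p$. We prove that one component $\delta_p$ of it, taken for all $p$, generates together with the Landweber-Novikov operations all operations in Algebraic Cobordism, additive or not. No prime can be omitted. For $BP$-theory we give an explicit basis of the additive operations and explicit free generators of the ring of all operations, in terms of admissible compositions of Symmetric operations.
\end{abstract}

\tableofcontents

\section{Introduction}

Much of what is known about the Algebraic Cobordism $\Omega^*$ of M.~Levine and F.~Morel \cite{LM} comes from cohomological operations. The stable ones are linear combinations of the Landweber-Novikov operations. To reach torsion phenomena, A.~Vishik introduced the unstable \emph{Symmetric operations}, first for $p=2$ in \cite{V1}, and then for all primes in \cite[Theorem 7.1]{V2}. They arise by dividing the non-positive part of D.~Quillen's Total Steenrod operation \cite{Q71} by the formal $p$. For $p>3$ that construction inverts a product of representatives of the non-zero residues modulo $p$. Symmetric operations are the main tool in the work of A.~Vishik \cite{V3} and P.~Sechin \cite{Se} on $\Omega^*(X)$ as a module over the Lazard ring $\laz$. Closely related power operations in $MU$ and $MGL$ have been studied recently in \cite{CL} and \cite{Ta}.

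How far are these operations from being all there is? By \cite{V4,V5}, an operation is the same thing as a compatible family of maps on products of projective spaces. This reduces the classification to a system of equations, but it supplies no generators. In Topology one has the parallel theorem of T.~Kashiwabara \cite{Ka}, and the description of the \emph{dual} of the operations as a Hopf ring \cite{RW,BJW}. It is stated in \cite[Remark 7.10]{V2} that compositions of Symmetric operations control the divisibilities of characteristic numbers, and \cite{Se} notes a resemblance between Symmetric operations and some operations of \cite{BJW}. To our knowledge, no generation theorem has been proved in either setting.

We strengthen \cite[Theorem 7.1]{V2} as follows. A small correction of the Steenrod operation removes the denominators, for all primes (Theorem \ref{integral}). Let $\delta_p:\Omega^n\to\Omega^{pn}$ be the constant term of the resulting Total Symmetric operation. Our main result, Theorem \ref{main}, says that \emph{every operation $\Omega^n\to\Omega^m$ is built from the $\laz$-algebra structure, the Landweber-Novikov operations and the operations $\delta_p$}. For $n\geq1$, and for additive operations in any degree, one finite formula serves for all varieties of a given dimension. None of the $\delta_p$ is redundant. On integers $\delta_p$ is the Fermat quotient, so this is a cobordism counterpart of the description of $\lambda$-rings by C.~Wilkerson \cite{Wk} and A.~Joyal \cite{Jo}.

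The proof also gives a normal form. In $BP$-theory, certain compositions of Symmetric operations, each followed by one Landweber-Novikov operation, form a basis of the additive operations. Their deloopings freely generate all operations (Theorem \ref{BPmain}). We do not give closed formulas for rewriting an arbitrary composition in this form.

Several ingredients are known, although we prove them in the form we need. The relations in Lemma \ref{rel} are the leading terms of the relations of D.~Ravenel and W.~S.~Wilson \cite{RW}. The monomials of Lemma \ref{span} are those of J.~M.~Boardman's basis (see \cite{W2,BJW}). Proposition \ref{poly} is an algebraic version of Wilson's theorem \cite{W1} that the even spaces of the $BP$-spectrum have polynomial cohomology. The action of Symmetric operations on the $I$-adic filtration of $BP$ was studied in \cite[Section 3]{V3}. The new steps are the triangularity of the pairing between admissible compositions and Boardman's monomials, and the recovery of the other Symmetric operations from $\delta_p$.

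Section \ref{s2} collects the results we quote. Section \ref{s3} constructs the integral operations, and Section \ref{s4} expresses them through $\delta_p$. Additive operations to Chow groups are computed in Section \ref{s5}, and non-additive ones in Section \ref{s6}. The main theorems are deduced in Section \ref{s7}.

\section{Algebraic Cobordism and its operations}\label{s2}

\subsection{General facts}

The base field has characteristic zero, and all varieties are smooth and quasi-projective. We write $\laz_d=\laz^{-d}$ for the part of dimension $d$ of the Lazard ring, $F=\sum a_{ij}x^iy^j$ for the universal formal group law, and $[i](t)$ for the formal multiples of $t$. A \emph{free theory} is one of the form $A^*=\Omega^*\otimes_\laz A$.

By \cite{LM}, $\Omega^n(X)=0$ for $n>\dim X$, and $\CH^*=\Omega^*\otimes_\laz\zz$. The projection to $\CH^*$ is denoted by $pr$, and $pr\circ G$ is called the \emph{Chow trace} of $G$. For connected $X$, restriction to the generic point gives a map $\deg:\Omega^*(X)\to\laz$ and a natural splitting $\Omega^*(X)=\laz\oplus\ov\Omega{}^*(X)$. The same holds for all free theories.

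An \emph{operation} $A^n\to B^m$ is a natural transformation of set-valued functors. A sum $\sum u_iG_i$ with $u_i\in\laz$, $G_i:\Omega^n\to\Omega^{d_i}$ and $d_i\to\infty$ is finite on each variety, so it defines an operation.

Let $\cp$ be the full subcategory of products of projective spaces. For $X\in\cp$, the ring $A^*(X)$ is a truncated polynomial ring over $A$ in the hyperplane classes $z_j$. The hyperplane class of an additional factor $\pp^1$ is denoted by $\eps$. Natural transformations on $\cp$ can be evaluated on $(\pp^\infty)^l$ by passing to the limit.

\begin{thm}[{\cite[Theorem 5.1]{V5}, \cite[Theorem 5.1]{V4}}]\label{V}
Let $A^*$ and $B^*$ be free theories. Every natural transformation $A^n\to B^m$ on $\cp$ extends uniquely to an operation. If the transformation is additive, so is the operation.
\end{thm}

The cited theorems concern pointed transformations on the spaces $(\pp^\infty)^l$. Our form follows by subtracting the value at $0$ and noting that every class on $X\in\cp$ is restricted from such a space.

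Let $S=\sum_\omega b^\omega S^\omega:\Omega^*\to\Omega^*[b_1,b_2,\ldots]$ be the Total Landweber-Novikov operation. It is multiplicative, $S(z)=z+\sum b_iz^{i+1}$, and $S^\omega$ raises the degree by $|\omega|=\sum i\omega_i$. A sum $\sum u_\omega S^\omega$ with $u_\omega\in\laz$ will be called an \emph{LN-combination}.

Let $\gamma(x)=sx+\sum_{i\geq1}c_ix^{i+1}$ be a series over an $\laz$-algebra, with $s$ invertible. Then
\begin{equation}\label{spec}
x\longmapsto s^n\sum_\omega (c/s)^\omega S^\omega(x),\qquad x\in\Omega^n,
\end{equation}
is the unique multiplicative operation with $z\mapsto\gamma(z)$. On $\laz$ it classifies the law $F^\gamma=\gamma F(\gamma^{-1}x,\gamma^{-1}y)$; see \cite[Section 3.1]{V2}. The ideal $I(p)\subset\laz$ consists of the elements $u$ with $S(u)\equiv0$ modulo $(p,\laz_{>0})$, that is, with all characteristic numbers divisible by $p$. It is stable under the $S^\omega$.

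For a prime $p$ put
\[
\fp=[p](t)/t,\qquad B=\laz[[t]]/\fp,\qquad \Pi(x)=\prod_{i=0}^{p-1}\big(x+_F[i](t)\big).
\]
Here $t$ has degree $1$, and all series are homogeneous. The element $t$ is not a zero divisor in $B$, and $B/t=\laz/p$.

\begin{thm}[{\cite[Section 6]{V2}}]\label{tD}
The formal group law $F^\Pi$ over $B[t^{-1}]$ has coefficients in $B$.
\end{thm}

Let $Sq:\laz\to B$ classify this law. As $\Pi\equiv x^p$ modulo $t$, we have $Sq(u)\equiv u^p$ modulo $t$.

\subsection{$BP$-theory}\label{sBP}

We use the following standard facts (\cite{Q69}, \cite[Appendix 2]{Ra}; see \cite[Section 2.1]{Se} for the algebraic setting). The free theory $BP^*$ has coefficient ring $BP=\zz_{(p)}[v_1,v_2,\ldots]$, with $\dim v_i=p^i-1$. For $I=(p,v_1,v_2,\ldots)$ the generators can be chosen so that
\begin{equation}\label{pser}
[p](x)\equiv px+\sum_{i\geq1}v_ix^{p^i}\pmod{I^2}.
\end{equation}
The projection $\rho:\Omega^*_{(p)}\to BP^*$ has a multiplicative section $\iota$ with $\iota(z)=z+O(z^2)$. It extends to a ring isomorphism $BP^*[\lambda_i\mid i\geq1,\ i+1\text{ not a power of }p]\cong\Omega^*_{(p)}$, where $\dim\lambda_i=i$. So each class is uniquely a sum $x=\sum_\nu\lambda^\nu\iota\pi_\nu(x)$, which defines additive operations $\pi_\nu:\Omega^*_{(p)}\to BP^*$.

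The operations $\iota\rho$ and $\sum_\nu y^\nu\iota\pi_\nu$, with indeterminates $y_i$, are multiplicative and send $z$ to $z+O(z^2)$. By \eqref{spec}, $\iota\rho$ and all the $\iota\pi_\nu$ are LN-combinations with coefficients in $\laz_{(p)}$.

For a finite sequence $W=(w_1,w_2,\ldots)$ of non-negative integers, put $\|W\|=\sum w_i$ and $S_W=\rho S^\omega\iota$, where $b^\omega=\prod b_{p^i-1}^{w_i}$.

\section{Integral Symmetric operations}\label{s3}

\subsection{Construction}

By Wilson's congruence, $((p-1)!+1)/p$ is an integer. Put
\[
\gamma(x)=\Pi(x)-\frac{(p-1)!+1}{p}\,t^{p-1}\fp\,x,\qquad s=\gamma'(0)=-t^{p-1}+O(t^p).
\]
Then $s$ is invertible in $\laz((t))$. Moreover, $\gamma\equiv\Pi$ modulo $\fp$, $\gamma\equiv x^p$ modulo $t$, and $\gamma\equiv x^p-t^{p-1}x$ modulo $(p,\laz_{>0})$. Formula \eqref{spec} gives a multiplicative operation $St:\Omega^*\to\Omega^*((t))$, which multiplies degrees by $p$. On each $\Omega^n$ its coefficients are LN-combinations.

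\begin{thm}\label{integral}
For every prime $p$ there is a unique operation $\Phi:\Omega^*\to\Omega^*[t^{-1}]$ such that, for all homogeneous $x\in\Omega^*(X)$,
\begin{equation}\label{def}
x^p-St(x)-\fp\,\Phi(x)\in t\,\Omega^*(X)[[t]].
\end{equation}
\end{thm}

\begin{proof}
We follow the division argument of \cite[Theorem 7.1]{V2}. Let $X\in\cp$, and consider the subgroup $M=t\Omega^*(X)[[t]]+\fp\Omega^*(X)((t))$. It contains $p\Omega^*(X)$. For $u\in\laz$ we have $St(u)\equiv Sq(u)$ modulo $\fp$, so $St(u)\in u^p+t\laz[[t]]+\fp\laz((t))$. Also $St(z_j)=\gamma(z_j)$ is a power series in $t$ with constant term $z_j^p$. Hence $x^p-St(x)\in M$ for $x=uz^\nu$, and then for all $x$ by additivity modulo $p$.

So $\Phi(x)$ exists. It is unique, because $\fp$ has constant term $p$ and $\Omega^*(X)$ is torsion-free. Therefore its coefficients are natural on $\cp$. By Theorem \ref{V} they extend uniquely to operations, and \eqref{def} remains valid.
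\end{proof}

\begin{rem}
The series $\gamma$ is congruent modulo $\fp$ to the series defining the operations $St(\ov i)$ of \cite{V2}. So, by \eqref{spec}, the coefficients of $\Phi-\Phi(\ov i)$ are LN-combinations once the representatives $\ov i$ are inverted.
\end{rem}

\subsection{Some properties}

Write $[f]_0$ for the coefficient of $t^0$ in $f$. For $q\in\laz[[t]]$ put $\Phi^q(x)=[q\,\Phi(x)]_0$, and define
\[
\Phi_e=\Phi^{s^e}:\Omega^n\to\Omega^{pn+(p-1)e}\quad(e\geq0),\qquad\delta_p=\Phi_0 .
\]
We write $\Phi_{p,e}$ when the prime varies. For $u\in\laz$ put
\[
P(u)=St(u)+\fp\Phi(u)\in u^p+t\laz[[t]].
\]
This is a lift of $Sq(u)$.

\begin{prop}\label{props}
\begin{enumerate}
\item $\Phi_e$ is additive for $e\geq1$, and $\delta_p(a)=(a^p-a)/p$ for $a\in\zz$.
\item $\Phi_e(\eps x)=\eps\,\Phi_{e+1}(x)$ on $X\times\pp^1$, for $X\in\cp$ and $e\geq0$.
\item $\Phi^{\fp q}(x)=q(0)x^p-[q\,St(x)]_0$.
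\item $\Phi^q(ux)=\Phi^{qP(u)}(x)+[q\,\Phi(u)St(x)]_0$ for $u\in\laz$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{V} we may work on $\cp$. There we may invert $p$, and
\begin{equation}\label{formula}
\Phi^q(x)=\big[q\,(x^p-St(x))/\fp\big]_0 .
\end{equation}
The term $x^p$ contributes only $q(0)x^p/p$. This gives (1) and (3). For (2) use $St(\eps)=s\eps$ and $\eps^p=0$. For (4) substitute $St(u)=P(u)-\fp\Phi(u)$, and note that $P(u)$ has constant term $u^p$.
\end{proof}

The construction applies equally to $\Omega^*_{(p)}$. The operations $\rho St\,\iota$, $\rho\Phi\iota$ and $\rho\Phi_e\iota$ on $BP^*$ will again be denoted by $St$, $\Phi$ and $\Phi_e$. They satisfy \eqref{def}, \eqref{formula} and Proposition \ref{props}.

\section{One operation for each prime}\label{s4}

\begin{defi}
An \emph{expression} is an operation obtained from the identity and the constants $u\in\laz$ by finitely many additions, multiplications, and applications of the $S^\omega$ and the $\delta_p$. An operation $\Omega^n\to\Omega^m$ is \emph{$d$-expressible} if it coincides with one expression on all varieties of dimension $\leq d$. It is \emph{expressible} if it is $d$-expressible for every $d$.
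\end{defi}

LN-combinations are expressible. Expressible operations are closed under composition, products, and the infinite sums of Section \ref{s2}. We will obtain $\Phi_e$ from the operations $x\mapsto\delta_p(u^jx)$ for a suitable $u$. This requires dividing by an element of $\laz$, which is possible outside $I(p)$.

\begin{lem}\label{divide}
Let $c\in\laz\setminus I(p)$ be homogeneous, and fix $m$ and $d$. There are a finite LN-combination $\theta$ and an integer $a$ prime to $p$ such that $\theta(cy)=ay$ for all $y\in\Omega^m(X)$ with $\dim X\leq d$.
\end{lem}

\begin{proof}
Choose $N\geq\max(0,d-m)$. Let $L_N$ be the free graded $\laz_{(p)}$-module on the $b^\omega$ with $|\omega|\leq N$. Multiplication by $S(c)$ maps $L_N$ to $L_{N+\dim c}$. It is injective modulo $(p,\laz_{>0})$, because $S(c)$ is non-zero in the domain $\ff_p[b]$. Hence it has a graded left inverse.

Take the coefficient of $b^0$ in this inverse and clear denominators. We obtain a homogeneous $\laz$-linear form $\psi$, with $\psi(b^\omega)\in\laz$, such that $\psi(S(c))=a$ is prime to $p$ and $\psi(S(c)b^\omega)=0$ for $0<|\omega|\leq N$. Put $\theta=\sum\psi(b^\omega)S^\omega$. Since $S^\omega(y)=0$ for $|\omega|>N$, we get $\theta(cy)=\psi(S(c)S(y))=ay$.
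\end{proof}

\begin{lem}\label{unif}
Let $u=a_{11}$ if $p$ is odd, and $u=a_{21}$ if $p=2$. Then in $B$ we have $Sq(u)=u^p+\sum_{e\geq1}c_es^e$, with $c_e\in\laz$ and $c_1\notin I(p)$.
\end{lem}

\begin{proof}
For $0<i<p$, the element $[i](t)$ is a unit multiple of $t$ in $B$, and $[p]([i](t))=0$. So $t\mapsto[i](t)$ defines an endomorphism of $B$. It permutes the factors of $\Pi$, and therefore fixes $s$ and $Sq(u)$. On $t^jB/t^{j+1}B=\laz/p$ it acts as multiplication by $i^j$. Thus a non-zero invariant element has $t$-adic order divisible by $p-1$. Subtracting multiples of powers of $s$ one after another gives the expansion.

Let $g(\xi)=\xi+\ldots\in\ff_p[\xi]$, and let $F_g$ be the twist of the additive law by $g$. The map $\laz\to\ff_p$ classifying $F_g$ kills $I(p)$. It extends to $B\to\ff_p[[\tau]]$, with $t\mapsto g(\tau)$ and $s\mapsto-\tau^{p-1}+O(\tau^p)$. Suppose that
\[
\Pi(g(\xi))=\prod_{i\in\ff_p}g(\xi+i\tau)=\tilde g(y),\qquad y=\xi^p-\tau^{p-1}\xi .
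\]
As $y$ is additive in $\xi$, the image of $F^\Pi$ is then $F_{\tilde g}$. So it suffices to find $g$ for which the value of $u$ on $F_{\tilde g}$ has a non-zero coefficient at $\tau^{p-1}$.

For odd $p$ take $g=\xi-\xi^2$. Then $\tilde g=(1-\tau^{p-1})y-y^2$, and
\[
a_{11}(F_{\tilde g})=-2(1-\tau^{p-1})^{-2}=-2-4\tau^{p-1}-\ldots.
\]
For $p=2$ take $g=\xi+\xi^6$. Since $\xi^5+(\xi+\tau)^5=\tau y^2+\tau^3y+\tau^5$, we have $\tilde g\equiv y+\tau y^3+y^6$ modulo $\tau^2$. So $a_{21}(F_{\tilde g})\equiv\tau$ modulo $\tau^2$.
\end{proof}

\begin{thm}\label{one}
All the operations $\Phi_e$ are expressible.
\end{thm}

\begin{proof}
Let $J$ be the set of $q\in\laz[[t]]$ such that $\Phi^q$ is expressible on every $\Omega^n$. It is a graded $\laz$-submodule containing $1$. By Proposition \ref{props}(3),(4) it contains all multiples of $\fp$ and is stable under multiplication by each $P(u)$. So it contains the powers of $\zeta=P(u)-u^p$, where $u$ is as in Lemma \ref{unif}.

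Fix $n$ and $d$, and take a positive $N>d-pn$. If $t^N$ divides $q$, then $\Phi^q$ vanishes on $\Omega^n$ in dimension $\leq d$. So $\Phi^q$ is $d$-expressible on $\Omega^n$ for all $q\in J+t^N\laz[[t]]$. As $p^N\in(\fp,t^N)$, this applies to $p^N\Phi_e$.

We show that $\Phi_e$ is $d$-expressible by decreasing induction on $e$. This is clear for $e\geq N$. Modulo $(\fp,t^N)$, the series $\zeta^e$ is the sum of $c_1^es^e$ and an $\laz$-combination of higher powers of $s$. By induction, $c_1^e\Phi_e$ is $d$-expressible. The ideal $I(p)$ is prime, so Lemma \ref{divide} applies to $c_1^e$. It shows that $a\Phi_e$ is $d$-expressible for some $a$ prime to $p$. Since $p^N\Phi_e$ is too, so is $\Phi_e$.
\end{proof}

\section{Additive operations}\label{s5}

We fix $p$, put $\Ch^*=\CH^*/p$, and let $\ov{pr}$ denote the projection to $\Ch^*$.

\subsection{Symbols}

Let $\theta:BP^n\to\Ch^d$ be additive. It factors through $BP^n/p$, which on $X\in\cp$ is spanned by the monomials $v^\alpha z^\nu$. The \emph{length} of a monomial is the number of its factors $v_i$. We say that $\theta$ has \emph{level} $\leq r$ if it kills the monomials of length $>r$ on all $X\in\cp$.

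Each $v^\alpha z^\nu$ is a pull-back of $v^\alpha z_1\cdots z_N$ along diagonals and projections. On $(\pp^\infty)^N$, the polynomial $\theta(v^\alpha z_1\cdots z_N)$ has degree $d$. It is divisible by each $z_j$, as one sees by restricting to a point of the $j$-th factor. So it vanishes unless $N\leq d$. Since $\dim v^\alpha=N-n$, the level of $\theta$ is finite, and $\theta=0$ if $n>d$.

Consider the ring $R=\ff_p[v_1,v_2,\ldots;\beta_0,\beta_1,\ldots]$. Besides the length, it has a \emph{degree}, equal to $1-p^i$ on $v_i$ and $1$ on $\beta_l$, and a \emph{weight}, equal to $0$ on $v_i$ and $p^l$ on $\beta_l$. Put $\beta(z)=\sum_l\beta_lz^{p^l}$.

Suppose that $\theta$ has level $\leq r$ and $v^\alpha$ has length $r$. We have $z+_Fz'\equiv z+z'$ modulo $I$. So pull-back along the Segre maps shows that the symmetric polynomial $\theta(v^\alpha z_1\cdots z_N)$ is additive in each variable. Hence it has the form
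\[
\sum_{l_1,\ldots,l_N}\la\theta,v^\alpha\beta_{l_1}\cdots\beta_{l_N}\ra\,z_1^{p^{l_1}}\cdots z_N^{p^{l_N}}
\]
for a unique linear form $\la\theta,-\ra$ on the part of $R$ of length $r$, degree $n$ and weight $d$. We call this form the \emph{symbol} of $\theta$, and extend it by zero to other degrees and weights. It vanishes exactly when $\theta$ has level $\leq r-1$. Using diagonals, we get
\begin{equation}\label{symb}
\theta\big(f(z_1,\ldots,z_N)\big)=\big\la\theta,f(\beta(z_1),\ldots,\beta(z_N))\big\ra
\end{equation}
for any $f\in\ff_p[v][z]$ of length $r$ and degree $n$. The pairing is applied to each coefficient of a monomial in the $z_j$.

For example, $\sum_W\xi^W\ov{pr}S_W$ is multiplicative and sends $z$ to $z+\sum\xi_iz^{p^i}$. Indeed, a twist of the additive law by an additive series is additive, so this operation kills $I$ and the higher terms of $\iota(z)$. Thus $\ov{pr}S_W$ has level $\leq0$, and for $f\in\ff_p[\beta]$ of degree $n$,
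\begin{equation}\label{SW}
\la\ov{pr}S_W,f\ra=\text{the coefficient of }\xi^W\text{ in }f(1,\xi_1,\xi_2,\ldots).
\end{equation}

For $q,q'\in R$ of length $r$, write $q\sim q'$ if the symbols of all operations of level $\leq r$ agree on them. By \eqref{SW}, \emph{in length $0$ this relation is equality}.

\begin{lem}\label{rel}
Let $\mathfrak a\subset R$ be the ideal generated by the elements $\varrho_m=\sum_{i=1}^mv_i\beta_{m-i}^{p^i}$, $m\geq1$. Then $q\sim0$ for every $q\in\mathfrak a$ of length $r$.
\end{lem}

\begin{proof}
Let $v^\alpha$ have length $r-1$. Pull back $\theta(v^\alpha z_0z_1\cdots z_N)$ along the $p$-th Veronese map of the $0$-th factor. In $\Ch^*$ this sends $z_0$ to $0$, so $\theta(v^\alpha[p](z_0)z_1\cdots z_N)=0$. Now apply \eqref{pser} and \eqref{symb}, and note that $\sum_iv_i\beta(z_0)^{p^i}=\sum_m\varrho_mz_0^{p^m}$.
\end{proof}

We write a monomial of length $r$ as
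\begin{equation}\label{mu}
\mu=v_{i_1}\cdots v_{i_r}\,\beta_0^{j_1}\cdots\beta_{r-1}^{j_r}\,f(\beta_r,\beta_{r+1},\ldots),\qquad i_1\leq\dots\leq i_r,
\end{equation}
where $f=f(\beta_0,\beta_1,\ldots)$ is a monomial. Call $\mu$ \emph{reduced} if $j_a<p^{i_a}$ for $1\leq a\leq r$.

\begin{lem}\label{span}
The reduced monomials span $R/\mathfrak a$.
\end{lem}

\begin{proof}
Order the $v$-monomials of a given length lexicographically by their non-decreasing sequences of indices. This is a well-ordering. Let $i_1\leq\dots\leq i_a$. If $v^\alpha<v_{i_1}\cdots v_{i_c}$ with $c\leq a$, then every multiple of $v^\alpha$ of length $a$ is smaller than $v_{i_1}\cdots v_{i_a}$.

So it suffices to show that $v_{i_1}\cdots v_{i_a}\beta_{a-1}^{p^{i_a}}$ is congruent to an $\ff_p[\beta]$-combination of smaller $v$-monomials. We use induction on $a$. Put $i=i_a$. Our monomial is the term with $v_i$ in $v_{i_1}\cdots v_{i_{a-1}}\varrho_{i+a-1}$. The terms with $v_m$, $m<i$, are smaller. The term with $v_{i+l}$, where $1\leq l\leq a-1$, is divisible by $v_{i_1}\cdots v_{i_c}\beta_{c-1}^{p^{i_c}}$ for $c=a-l$. The inductive hypothesis and the preceding observation apply to it.
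\end{proof}

Put $N_i=p+p^2+\dots+p^i$ and $N_0=0$.

\begin{lem}\label{socle}
Modulo $\mathfrak a$ we have $v_i\beta_0^{N_i-1}\equiv\pm v_1\beta_0^{p-1}\beta_1^{N_{i-1}}$ and $v_i\beta_0^{N_i}\equiv0$.
\end{lem}

\begin{proof}
The second congruence follows from the first, as $\varrho_1=v_1\beta_0^p$. The first is trivial for $i=1$. For $i>1$, multiply $\varrho_i$ by $\beta_0^{N_{i-1}-1}$. By induction the terms with $v_m$, $m\leq i-2$, vanish. What remains is $v_i\beta_0^{N_i-1}\equiv-v_{i-1}\beta_0^{N_{i-1}-1}\beta_1^{p^{i-1}}$, and we apply induction again.
\end{proof}

\subsection{The action of Symmetric operations}

Congruences between series in $t$ are understood coefficientwise. Modulo $I$, the homomorphism $\rho St$ on $\laz$ classifies the twist of the additive law by $x^p-t^{p-1}x$, which is again additive. So on $BP^*$ we have
\[
St(I)\equiv0,\qquad St(z)\equiv z^p+sz,\qquad s\equiv-t^{p-1}\pmod I.
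\]
Naturality of $St$ under the Veronese map, together with \eqref{pser}, gives
\[
p\,St(z)+\sum_iSt(v_i)St(z)^{p^i}\equiv s\cdot[p](z)\pmod{I^2}.
\]
The coefficient of $z^p$ gives the first of the following congruences (compare \cite[Proposition 3.1]{V3}):
\begin{equation}\label{v1}
St(v_1)\equiv s^{-p}(sv_1-p)\pmod{I^2},\qquad\Phi(v_1)\equiv s^{-p}\pmod I.
\end{equation}
For the second, note that only the coefficient of $t^{-p(p-1)}$ in $\Phi(v_1)$ has dimension $0$. By \eqref{def}, it is $-1/p$ times the corresponding coefficient of $St(v_1)$. Finally, $P(v_i)\in v_i^p+tI[[t]]$ for dimensional reasons.

For $v^\alpha=v_{i_1}\cdots v_{i_r}$ put $P_\alpha=\prod_aP(v_{i_a})$ and $\Psi_\alpha=(P_\alpha-St(v^\alpha))/\fp$. If $v^{\alpha'}=v_iv^\alpha$, then
\begin{equation}\label{Psi}
\Psi_{\alpha'}=St(v_i)\Psi_\alpha+\Phi(v_i)P_\alpha .
\end{equation}
As $\Psi_0=0$, it follows that for $r\geq1$ the coefficients of $\Psi_\alpha$ lie in $I^{r-1}$. Those of $P_\alpha$ lie in $I^r$. Let $\ov\Psi_\alpha$ be the reduction of $\Psi_\alpha$ modulo $(p,I^r)$, and $\ov P_\alpha$ the reduction of $P_\alpha$ modulo $(p,I^{r+1})$. We regard them as series over $\ff_p[v]$, of lengths $r-1$ and $r$. For $r\geq1$ the series $\ov P_\alpha$ is divisible by $t$, because $v_i^p\in I^2$. In formulas over $R$, the letter $s$ stands for $-t^{p-1}$.

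Let $\kappa:\ff_p[\beta]\to\ff_p[\beta][s]$ be the ring homomorphism with $\kappa(\beta_0)=s\beta_0$ and $\kappa(\beta_l)=\beta_{l-1}^p+s\beta_l$ for $l\geq1$. Thus $\kappa(\beta(z))=\beta(z)^p+s\beta(z)$. For $e\geq1$ define a linear map $D_e$ on the elements of $R$ of positive length by
\[
D_e\big(v^\alpha f(\beta)\big)=\big[s^e\,\ov\Psi_\alpha\,\kappa(f)\big]_0 .
\]
It lowers the length by one, preserves the weight, and takes degree $n$ to degree $pn+(p-1)e$.

\begin{lem}\label{D}
Let $r,e\geq1$. If $\theta$ has level $\leq r-1$, then $\theta\Phi_e$ has level $\leq r$, and $\la\theta\Phi_e,q\ra=\la\theta,D_eq\ra$ for $q$ of length $r$. In particular, $D_e$ preserves the relation $\sim$.
\end{lem}

\begin{proof}
Substituting $St(v^\alpha)=P_\alpha-\fp\Psi_\alpha$ in \eqref{formula}, we get
\[
\Phi_e(v^\alpha z^\nu)=[s^eP_\alpha\Phi(z^\nu)]_0+[s^e\Psi_\alpha St(z^\nu)]_0 .
\]
If $v^\alpha$ has length $>r$, both terms have coefficients in $I^r$, so $\theta$ kills them. If it has length $r$, then
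\[
\Phi_e(v^\alpha z_1\cdots z_N)\equiv\Big[s^e\,\ov\Psi_\alpha\prod_j(z_j^p+sz_j)\Big]_0\pmod{(p,I^r)}.
\]
It remains to apply \eqref{symb}.
\end{proof}

For $q\in R$, let $q^+$ be obtained from $q$ by the substitution $\beta_l\mapsto\beta_{l+1}$. Put $Tq=v_1\beta_0^{p-1}q^+$.

\begin{lem}\label{T}
For $q$ of positive length, $f\in\ff_p[\beta]$ and $e\geq1$, we have
\[
D_e(\beta_0q)=\beta_0D_{e+1}q,\qquad D_eTq\sim TD_eq,\qquad D_1Tf=\beta_0^{p-1}f^p .
\]
\end{lem}

\begin{proof}
The first identity holds because $\kappa(\beta_0)=s\beta_0$. By \eqref{v1} and \eqref{Psi}, for any $\alpha$ and $f$,
\[
D_eT(v^\alpha f)=v_1\beta_0^{p-1}\big[s^e\,\ov\Psi_\alpha\,\kappa(f^+)\big]_0+\beta_0^{p-1}\big[s^{e-1}\ov P_\alpha\,\kappa(f^+)\big]_0 .
\]
Let $\alpha\neq0$. The second term vanishes, since $t$ divides $\ov P_\alpha$. We have $\kappa(f^+)\equiv\kappa(f)^+$ modulo $\beta_0$, and $v_1\beta_0^p\in\mathfrak a$. So the first term is congruent to $TD_e(v^\alpha f)$ modulo $\mathfrak a$.

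Now let $\alpha=0$ and $e=1$. The first term vanishes. The second is $\beta_0^{p-1}\kappa(f^+)|_{s=0}=\beta_0^{p-1}f^p$.
\end{proof}

\subsection{Admissible compositions}

A sequence $E=(e_1,\ldots,e_r)$, $r\geq0$, is \emph{admissible} if $1\leq e_1\leq\dots\leq e_r$. Put
\[
\Phi_E=\Phi_{e_1}\circ\dots\circ\Phi_{e_r},\qquad D_E=D_{e_1}\circ\dots\circ D_{e_r}.
\]
To any monomial \eqref{mu}, reduced or not, we attach a sequence of integers $E(\mu)=(e_1(\mu),\ldots,e_r(\mu))$. Starting from $e_0(\mu)=i_0=1$, it is defined by
\[
e_a(\mu)-e_{a-1}(\mu)=N_{i_a}-N_{i_{a-1}-1}-1-j_a .
\]
In particular, $e_1(\mu)=N_{i_1}-j_1$.

\begin{prop}\label{tri}
Let $\mu$ be a monomial \eqref{mu}, and let $E$ be admissible of the same length $r$. If $E>E(\mu)$ lexicographically, then $D_E\mu=0$. If $E=E(\mu)$, then $D_E\mu=\pm\beta_0^Mf^{p^r}$ for some integer $M$.
\end{prop}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. The sequence $E'=(e_2-e_1+1,\ldots,e_r-e_1+1)$ is admissible. By the first identity of Lemma \ref{T},
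\[
\beta_0^{e_1-1}D_E\mu=D_1D_{E'}(\beta_0^{e_1-1}\mu).
\]
Recall that the maps $D_e$ preserve $\sim$, and that $\sim$ is equality in length $0$.

If $e_1>e_1(\mu)$, then $\beta_0^{e_1-1}\mu$ is divisible by $v_{i_1}\beta_0^{N_{i_1}}\in\mathfrak a$. So $D_E\mu=0$.

Let $e_1=e_1(\mu)$. Then $\beta_0^{e_1-1}\mu$ contains $\beta_0$ to the power $N_{i_1}-1$. By Lemma \ref{socle}, $\beta_0^{e_1-1}\mu\sim\pm T\mu'$, where
\[
\mu'=\beta_0^{N_{i_1-1}}\cdot v_{i_2}\cdots v_{i_r}\,\beta_0^{j_2}\cdots\beta_{r-2}^{j_r}\,f(\beta_{r-1},\beta_r,\ldots).
\]
The other two identities of Lemma \ref{T} give
\[
\beta_0^{e_1-1}D_E\mu=\pm D_1TD_{E'}\mu'=\pm\beta_0^{p-1}(D_{E'}\mu')^p .
\]
For $r=1$ this is the assertion. For $r>1$ the monomial $\mu'$ has the same factor $f$ as $\mu$, and
\[
E(\mu')=\big(e_2(\mu)-e_1+1,\ldots,e_r(\mu)-e_1+1\big).
\]
So $E'$ compares with $E(\mu')$ as $E$ compares with $E(\mu)$, and induction applies.
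\end{proof}

Let $E$ be admissible, and put $e_0=i_0=1$. For $a=1,\ldots,r$ in turn, there is a unique way to write
\[
e_a-e_{a-1}=\big(p^{i_{a-1}}+\dots+p^{i_a-1}\big)+h_a,\qquad i_a\geq i_{a-1},\quad0\leq h_a<p^{i_a},
\]
where the bracket is zero if $i_a=i_{a-1}$. Define $h(E)=h_1+\dots+h_r$. A pair $(E,W)$ is \emph{$n$-admissible} if $E$ is admissible and $\|W\|\leq n+h(E)$.

\begin{thm}\label{basis}
The operations $\ov{pr}\,S_{p^rW}\Phi_E$, where $(E,W)$ is $n$-admissible and $r$ is the length of $E$, form a basis of the additive operations $BP^n\to\Ch^*$.
\end{thm}

\begin{proof}
Given $(E,W)$, let $\mu_{E,W}$ be the monomial \eqref{mu} with the indices $i_a$ above and with
\[
j_a=p^{i_a}-1-h_a,\qquad f=\beta_0^{\,n+h(E)-\|W\|}\beta_1^{w_1}\beta_2^{w_2}\cdots.
\]
Then $E(\mu_{E,W})=E$. This is a bijection between the $n$-admissible pairs and the reduced monomials of degree $n$.

Let $E$ and $E'$ have length $r$. By Lemma \ref{D}, the operation $\ov{pr}S_{p^rW}\Phi_E$ has level $\leq r$. By Proposition \ref{tri} and \eqref{SW},
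\[
\la\ov{pr}S_{p^rW}\Phi_E,\mu_{E',W'}\ra=
\begin{cases}
0,&E>E',\\
0,&E=E',\ W\neq W',\\
\pm1,&E=E',\ W=W'.
\end{cases}
\]
In each weight this is a finite triangular matrix with invertible diagonal. By Lemmas \ref{rel} and \ref{span}, a symbol is determined by its values on the reduced monomials. Hence our operations of length $r$ form a basis of the operations of level $\leq r$ modulo those of level $\leq r-1$. Every additive operation has finite level, so the theorem follows.
\end{proof}

Now let $p$ vary. A \emph{word} is a finite composition of multiplications by elements of $\laz$, operations $S^\omega$, and operations $\Phi_{p,e}$ with $e\geq1$.

\begin{cor}\label{addZ}
The additive operations $\Omega^n\to\CH^d$ form a free abelian group of finite rank, spanned by Chow traces of words. The Chow traces of the $S_{p^rW}\Phi_E$, for $n$-admissible $(E,W)$, form a $\zz_{(p)}$-basis of the additive operations $BP^n\to\CH^*_{(p)}$.
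\end{cor}

\begin{proof}
In both cases an additive operation to codimension $d$ is determined by its values on the classes $uz_1\cdots z_N$ with $N\leq d$. So these operations form a free module of finite rank. By Theorem \ref{V}, its reduction modulo $p$ embeds in the space of additive operations to $\Ch^d$. The second assertion now follows from Theorem \ref{basis} and Nakayama's lemma.

For the first assertion it suffices to show, for each $p$, that Chow traces of words span the additive operations $\theta:\Omega^n\to\Ch^d$. Extend $\theta$ to $\Omega^n_{(p)}$. Then $\theta=\sum_\nu\theta_\nu\pi_\nu$, where $\theta_\nu(y)=\theta(\lambda^\nu\iota y)$. The sum is finite, as $\theta_\nu=0$ for $n+\dim\lambda^\nu>d$. By Theorem \ref{basis}, $\theta$ is a linear combination of operations
\[
\ov{pr}\circ S^\omega\circ\iota\rho\circ\Phi_{e_1}\circ\iota\rho\circ\dots\circ\Phi_{e_r}\circ\iota\pi_\nu .
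\]
An operation to $\Ch^d$ is determined by its values on the $X\in\cp$ of dimension $d$. On these varieties, and in a given degree, $\iota\rho$ and $\iota\pi_\nu$ are finite LN-combinations over $\laz_{(p)}$. All the factors are additive, so we can clear the denominators, which are prime to $p$.
\end{proof}

\section{Non-additive operations}\label{s6}

Let $(A^*,\Lambda)$ be $(\Omega^*,\zz)$ or $(BP^*,\zz_{(p)})$. In this section all transformations are considered on $\cp$, and Chow groups have coefficients in $\Lambda$. If $G$ is defined on $A^n$ and $G(0)=0$, its \emph{loop} $LG$ is defined on $A^{n-1}$ by $G(\eps y)=\eps\,LG(y)$. Taking loops commutes with sums and compositions. The operations $S^\omega$ and $S_W$, and the multiplications by constants, are their own loops. By Proposition \ref{props}, $L\Phi_e=\Phi_{e+1}$.

\begin{prop}\label{poly}
Let $\Theta_i:A^n\to\CH^{d_i}$ be transformations with $\Theta_i(0)=0$. Suppose that their loops $\theta_i$ form a $\Lambda$-basis of the additive transformations $A^{n-1}\to\CH^*$. Then the graded ring $\co$ of all natural transformations $\ov A{}^n\to\CH^*$ is the polynomial ring $\Lambda[\Theta_i]$.
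\end{prop}

\begin{proof}
We have $d_i\geq1$, and each value of $d_i$ occurs finitely often. Restriction to a point shows that $\co^0=\Lambda$. Call a prime $\ell$ \emph{relevant} if it is not invertible in $\Lambda$. The $\theta_i$ stay linearly independent modulo a relevant $\ell$, because a transformation with values divisible by $\ell$ can be divided by $\ell$.

\emph{Derivatives.} For $G\in\co^d$, $x\in\ov A{}^n(X)$ and $y\in A^{n-1}(X)$, define $G'$ by
\[
G(x+\eps y)=G(x)+\eps\,G'(x,y).
\]
Evaluating $G$ on $x+\eps_1y_1+\eps_2y_2$ and restricting to the two axes and to the diagonal of $\pp^1\times\pp^1$ shows that $G'$ is additive in $y$.

Now let $x$ and $y$ come from the two factors of $X\times Y$. For fixed $x$, each coordinate of $G'(x,y)\in\CH^*(X)\otimes\CH^*(Y)$ in a basis of $\CH^*(X)$ is an additive transformation in $y$. Hence $G'(x,y)=\sum_iG_i(x)\theta_i(y)$ with uniquely determined $G_i(x)$. By uniqueness, $G_i\in\co^{d-d_i}$. Restricting to the diagonal gives the same formula for $x$ and $y$ on one variety.

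Since $\Theta_i'(0,y)=\theta_i(y)$, we obtain
\begin{equation}\label{unitri}
\Theta_i'(x,y)=\theta_i(y)+\sum_{d_j<d_i}G_{ij}(x)\theta_j(y),\qquad G_{ij}\in\co^{d_i-d_j}.
\end{equation}
This system is unitriangular. So we can also write $G'(x,y)=\sum_iH_i(x)\Theta_i'(x,y)$, with $H_i\in\co^{d-d_i}$.

\emph{Generation up to a multiple.} On $(\pp^\infty)^l$, the Segre map $z_j\mapsto z_j+_F\eps$ takes $x$ to $x+\eps y_j$ for some $y_j$. On Chow groups it is $z_j\mapsto z_j+\eps$. So $\partial G(x)/\partial z_j=G'(x,y_j)$, and the same holds for the $\Theta_i$. Therefore
\[
\frac{\partial G(x)}{\partial z_j}=\sum_iH_i(x)\frac{\partial\Theta_i(x)}{\partial z_j}.
\]
Multiply by $z_j$ and sum over $j$. Euler's formula gives $d\cdot G=\sum_id_iH_i\Theta_i$. By induction on $d$, a non-zero integer multiple of $G$ is a polynomial in the $\Theta_i$.

\emph{Independence modulo a relevant $\ell$.} Suppose that $f\in\ff_\ell[T_i]$, with $\deg T_i=d_i$, is a non-zero homogeneous polynomial of least degree such that $f(\Theta(x))\equiv0$ for all $x$. It is not constant. Evaluating on $x+\eps y$ gives
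\[
\sum_i\frac{\partial f}{\partial T_i}(\Theta(x))\,\Theta_i'(x,y)\equiv0\pmod\ell .
\]
Take $x$ and $y$ from different factors. By \eqref{unitri} and the independence of the $\theta_j$ modulo $\ell$, all the $(\partial f/\partial T_i)(\Theta(x))$ vanish. By minimality all the $\partial f/\partial T_i$ are zero, so $f=g^\ell$. The ring $\CH^*((\pp^\infty)^l)/\ell$ is reduced, so $g(\Theta(x))\equiv0$. This contradicts minimality.

Thus the $\Theta_i$ are algebraically independent modulo each relevant $\ell$, and hence over $\Lambda$. If $\ell G=f(\Theta)$ with $f\in\Lambda[T_i]$, then $\ell$ divides $f$. Since $\co$ is torsion-free, $G\in\Lambda[\Theta_i]$. So the integer multiple found above can be removed one prime at a time.
\end{proof}

\section{Generation of all operations}\label{s7}

\subsection{The main theorem}

We first pass from Chow groups to cobordism. Keep the notation $(A^*,\Lambda)$. Consider natural transformations on $\cp$ of one of two kinds: additive ones defined on $A^n$, or arbitrary ones defined on $\ov A{}^n$.

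\begin{lem}\label{lift}
Let $K_i$ be transformations of one kind with values in $A^{d_i}$. Suppose that their Chow traces form a $\Lambda$-basis of the transformations of this kind to $\CH^*\otimes\Lambda$, finite in each degree. Then every transformation $G$ of this kind to $A^m$ is uniquely a sum $\sum u_iK_i$ with $u_i\in A_{d_i-m}$.
\end{lem}

\begin{proof}
Filter $A^*(X)$, for $X\in\cp$, by the powers of the ideal $\mathfrak z$ generated by the $z_j$. The part of degree $m$ of $\mathfrak z^d/\mathfrak z^{d+1}$ is naturally $A_{d-m}\otimes\CH^d(X)$. Also $A^d(X)\subset\mathfrak z^d$, and the reduction of $A^d(X)$ modulo $\mathfrak z^{d+1}$ is given by $pr$.

Suppose that $G$ takes values in $\mathfrak z^d$. The $\Lambda$-module $A_{d-m}$ is free of finite rank. So there are unique $u_i$ such that $G-\sum_{d_i=d}u_iK_i$ takes values in $\mathfrak z^{d+1}$. Start with $d=0$ and iterate.
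\end{proof}

\begin{thm}\label{main}
Let $G:\Omega^n\to\Omega^m$ be an operation.
\begin{enumerate}
\item If $G$ is additive, it is a (possibly infinite) $\laz$-linear combination of words. In particular, it is expressible.
\item If $n\geq1$, then $G$ is expressible.
\item If $n\leq0$, then for every $d$ and every finite set $\Sigma\subset\laz^n$ there is an expression which coincides with $G$ on all $x\in\Omega^n(X)$ with $X$ connected, $\dim X\leq d$ and $\deg x\in\Sigma$.
\item No prime can be omitted. The operation $\delta_p$ on $\Omega^1((\pp^1)^p)$ cannot be obtained from the $\laz$-algebra structure, the $S^\omega$, and the coefficients of the Total Symmetric operations for the primes $\ell\neq p$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Corollary \ref{addZ}, there are integral combinations of words whose Chow traces form a basis of the additive operations $\Omega^n\to\CH^*$. Lemma \ref{lift} gives the expansion of $G$ on $\cp$, and Theorem \ref{V} extends it to all varieties. Words are expressible by Theorem \ref{one}.

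(2) For the moment let $n$ be arbitrary. Take the combinations of words just used, but for the source $\Omega^{n-1}$, and replace every $\Phi_{p,e}$ in them by $\Phi_{p,e-1}$. We obtain expressible operations $\Theta_i$ on $\Omega^n$, whose loops are the original combinations. By Proposition \ref{poly}, Lemma \ref{lift} applies to the monomials in the $\Theta_i$. So every natural transformation $\ov\Omega{}^n\to\Omega^m$ on $\cp$ is a power series over $\laz$ in the $\Theta_i$.

The operation $x\mapsto\ov x=x-\deg x$ is additive, hence expressible by (1). Using Theorem \ref{V}, we conclude that $G_u(x)=G(u+\ov x)$ is expressible for each $u\in\laz^n$. If $n\geq1$, then $\laz^n=0$ and $G=G_0$.

(3) Choose a homomorphism $\varphi:\laz^n\to\zz$ which is injective on $\Sigma$. The operation $\varphi\circ\deg:\Omega^n\to\Omega^0$ is additive, hence expressible. Let $C\subset\zz^\Sigma$ be the smallest subring which contains $\varphi|_\Sigma$ and is stable under all the Fermat quotients $\delta_p$.

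If $a-a'$ has $p$-adic valuation $j\geq1$, then $\delta_p(a)-\delta_p(a')$ has valuation $j-1$. So $C$ separates the points of $\Sigma$ modulo $p$, and therefore maps onto $\ff_p^\Sigma$. This holds for all $p$, so $C=\zz^\Sigma$. Consequently, for each $u\in\Sigma$ there is an expressible operation $\chi_u$ which equals $1$ when $\deg x=u$ and $0$ when $\deg x\in\Sigma\setminus\{u\}$. The expressible operation $\sum_{u\in\Sigma}\chi_uG_u$ coincides with $G$ on the classes in question.

(4) Let $X=(\pp^1)^p$ and $z=z_1\cdots z_p$. The subalgebra $C=\laz\oplus I(p)z$ of $\Omega^*(X)$ is stable under the $S^\omega$, because $S(z)=z$. For $\ell\neq p$ we have $C[1/\ell]\cap\Omega^*(X)=C$. So, by \eqref{formula}, $C$ is stable under the Symmetric operations for $\ell$.

Choose an integer $a$ prime to $p$ with $v=a\,\iota(v_1)\in\laz$. Then $v\in I(p)$, since a law isomorphic to the additive one in characteristic $p$ has zero $p$-series. Thus $vz\in C\cap\Omega^1(X)$. By Proposition \ref{props}(2), $\delta_p(vz)=\Phi_{p,p}(v)z$. By \eqref{v1}, the integer $\Phi_{p,p}(v)$ is congruent to $a$ modulo $p$. Hence $\delta_p(vz)\notin C$.
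\end{proof}

\begin{rem}
The finite set $\Sigma$ in (3) is unavoidable. There are only countably many expressions, while each of the uncountably many maps $\laz^n\to\zz$ defines an operation $\Omega^n\to\Omega^0$. The Landweber-Novikov operations cannot be dropped from the definition of an expression either, since the $\delta_p$ preserve the subalgebra $\Omega^{\leq0}$.
\end{rem}

\subsection{The normal form and divisibilities}

\begin{thm}\label{BPmain}
Let $(E,W)$ run over the $n$-admissible pairs, with $E=(e_1,\ldots,e_r)$.
\begin{enumerate}
\item Every additive operation $BP^n\to BP^m$ is uniquely a sum
\[
\sum u_{E,W}\,S_{p^rW}\,\Phi_{e_1}\cdots\Phi_{e_r},
\]
with $u_{E,W}\in BP$ of the appropriate dimensions.
\item For $n\geq0$, the ring of all operations $BP^{n+1}\to BP^*$ is the graded power series ring over $BP$ on the operations $S_{p^rW}\,\Phi_{e_1-1}\cdots\Phi_{e_r-1}$.
\end{enumerate}
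\end{thm}

\begin{proof}
Part (1) follows from Corollary \ref{addZ}, Lemma \ref{lift} and Theorem \ref{V}. The loops of the operations in (2) are the operations in (1). So (2) follows in the same way from Proposition \ref{poly}.
\end{proof}

For example, for $p=2$ and $n=0$, the basic additive operations with values in degrees $0,1,\ldots,5$ are
\[
id;\quad\Phi_1;\quad\Phi_2;\quad\Phi_3,\ \Phi_1\Phi_1;\quad\Phi_4,\ S_{(2)}\Phi_2;\quad\Phi_5,\ \Phi_1\Phi_2 .
\]

Finally, the $\delta_p$ account for all universal divisibilities. This extends the statement of \cite[Remark 7.10]{V2} from characteristic numbers to operations.

\begin{cor}
Let $G:\Omega^n\to\Omega^m$ be a polynomial over $\laz$ in the Landweber-Novikov operations, and assume that $n\geq1$ or that $G$ is additive. Suppose that all values of $G$ on products of projective spaces are divisible by an integer $a\neq0$. Then $G=aH$ on all varieties, for an expressible operation $H$.
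\end{cor}

\begin{proof}
The quotient $G/a$ is natural on $\cp$. Apply Theorems \ref{V} and \ref{main}.
\end{proof}

\end{document}
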